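\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Pol}{\mathbb P}
\newcommand{\MM}{\mathcal M}
\newcommand{\M}{\mathsf M}
\newcommand{\PP}{\mathsf P}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A Sharp Converse to the Multipoint Characterization]{A Sharp Converse to the Multipoint Characterization\\ of Higher-Order Sobolev Spaces}
\author{Claude}
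\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurowski characterized $W^{k,p}$ on extension domains by an inequality for $2^k$-tuples of points. We study this inequality without the extension hypothesis. We show that it describes the trace of $W^{k,p}(\R^n)$ on a large class of measurable sets. We deduce that, for $1<p<\infty$ with $p\ge n$, a domain is a $W^{k,p}$-extension domain if and only if it satisfies the measure density condition and the multipoint characterization holds on it. For all $n\ge5$ and $k\ge2$ this range is exact: we construct a counterexample for every $p\in(1,n)$. Finally, we prove the characterization on outward cusps of arbitrary sharpness.
\end{abstract}

\maketitle

\section{Introduction}

Haj\l asz \cite{H} proved that, on an extension domain and for $p>1$, a function $f\in L^p$ belongs to $W^{1,p}$ precisely when some $g\in L^p$ satisfies $|f(x)-f(y)|\le|x-y|(g(x)+g(y))$ outside a null set. Kurowski \cite{K} recently found a version of this theorem for every order $k$.

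To state it, let $E\subseteq\R^n$ be measurable, put $[k]=\{1,\dots,k\}$, and call any tuple $\bx=(x_I)_{I\subseteq[k]}$ of points a \emph{$k$-cube}. For disjoint $A,S\subseteq[k]$, let
\[
\Delta_A^Sf(\bx)=\sum_{I\subseteq S}(-1)^{\#(S\setminus I)}f(x_{A\cup I}),\qquad
\PP^S(\bx)=\sum_{A\subseteq[k]\setminus S}|\Delta_A^S\,\mathrm{id}(\bx)|,\qquad
\PP^{\langle k\rangle}(\bx)=\sum_{\pi}\prod_{S\in\pi}\PP^S(\bx),
\]
where $\pi$ runs over the partitions of $[k]$. We omit $A$ when it is empty. We write $G\in\D^k(f)$ if $G\ge0$ is measurable and
\begin{equation}\label{eq:multi}
|\Delta^{[k]}f(\bx)|\le \PP^{\langle k\rangle}(\bx)\sum_{I\subseteq[k]}G(x_I)
\end{equation}
for all $k$-cubes in some subset of $E$ of full measure. The space $\MM^{k,p}(E)$ is defined by the norm $\|f\|_{L^p(E)}+\inf_{G\in\D^k(f)}\|G\|_{L^p(E)}$. The results of \cite{K} give, for open $\Omega$ and $p\in(1,\infty]$,
\begin{equation}\label{eq:sandwich}
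W^{k,p}(\R^n)|_\Omega\hookrightarrow\MM^{k,p}(\Omega)\hookrightarrow W^{k,p}(\Omega).
\end{equation}
The main theorem \cite[Theorem 1.1]{K} is the case in which $\Omega$ admits a bounded extension operator, so that the outer spaces coincide. It does not say how far this hypothesis is from being necessary, nor what the middle space is on other sets. We address both questions.

We call $E$ \emph{regular} if it satisfies the measure density condition: for some $\theta>0$, we have $|E\cap B(x,r)|\ge\theta r^n$ for all $x\in E$ and $r\in(0,1]$. An open set $\Omega$ is \emph{plump} if, for some $\kappa>0$, the set $\Omega\cap B(x,r)$ contains a ball of radius $\kappa r$ for all $x\in\Omega$ and $r\in(0,1]$.

\begin{theorem}\label{thm:main}
Let $n,k\in\N$ and $p\in(1,\infty)$. For a domain $\Omega\subseteq\R^n$, consider the following conditions:
\begin{enumerate}[label=(\alph*)]
\item there is a bounded extension operator $W^{k,p}(\Omega)\to W^{k,p}(\R^n)$;
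\item $\Omega$ is regular and $W^{k,p}(\Omega)=\MM^{k,p}(\Omega)$.
\end{enumerate}
If $p\ge n$, or if $\Omega$ is plump, then (a) and (b) are equivalent. On the other hand, if $n\ge5$, $k\ge2$ and $p<n$, then some bounded domain satisfies (b) but not (a).
\end{theorem}

Thus, for $n\ge5$ and $k\ge2$, the equivalence holds for all domains exactly when $p\ge n$. We do not settle the case of non-plump domains with $2\le n\le4$, $k\ge2$ and $p<n$.

The positive part follows from a trace theorem. A \emph{$\tau$-chain} is a finite sequence whose consecutive points are at distance at most $\tau$. We use two connectivity conditions. Each is required, with fixed constants $L\ge2$ and $r_0>0$, for all $z\in\R^n$, $r\in(0,r_0]$ and $\tau>0$.
\begin{enumerate}[label=(C\arabic*)]
\item Any two points of $E\cap B(z,r)$ are joined by a $\tau$-chain in $E\cap B(z,Lr)$.
\item Any two points of $E\cap B(z,2r)\setminus B(z,r)$ are joined by a $\tau$-chain in $E\cap B(z,Lr)\setminus B(z,r/L)$.
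\end{enumerate}
The lengths of the chains are not restricted. Throughout, $\gamma=1/(4\log_2(8L^2))$.

\begin{theorem}\label{thm:trace}
Let $n,k\in\N$, $p\in(1,\infty]$, and let $E\subseteq\R^n$ be measurable and regular. Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $E$ satisfies (C1) and $p>n$;
\item $E$ satisfies (C1) and (C2), and $p>n-\gamma$;
\item $E$ is open and plump.
\end{enumerate}
Then $\MM^{k,p}(E)=W^{k,p}(\R^n)|_E$ with equivalent norms, and there is a bounded linear extension operator $\MM^{k,p}(E)\to W^{k,p}(\R^n)$.
\end{theorem}

Regularity cannot be dropped from condition (b), because the characterization also holds on very thin domains.

\begin{theorem}\label{thm:cusp}
Let $n\ge2$, let $\psi\colon(0,\infty)\to(0,\infty)$ be continuous and nondecreasing, and put $\Omega_\psi=\{x: x_1>0,\ \max_{i\ge2}|x_i|<\psi(x_1)\}$. Then $W^{k,p}(\Omega_\psi)=\MM^{k,p}(\Omega_\psi)$, with equivalent norms, for all $k\in\N$ and $p\in(1,\infty)$.
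\end{theorem}

Let us compare these statements with earlier work. For $k=1$, Haj\l asz, Koskela and Tuominen \cite{HKT} proved that (a) and (b) are equivalent for every $p\in(1,\infty)$. They also proved, for every $k$, that (a) implies regularity. Theorem \ref{thm:cusp} is a higher-order counterpart of a first-order result of Eriksson-Bique, Koskela, Mal\'y and Zhu \cite{EKMZ}. For $k\ge2$, traces on regular sets and extension domains were described in \cite{Sh} and \cite{HKT} in terms of local polynomial approximation, and we rely on the former description. Our task is therefore to produce approximating polynomials from \eqref{eq:multi}, which involves only values of $f$ on $E$.

For $k=1$ this is a matter of averaging. For $k\ge2$ there is an arithmetic obstruction. The sets
\[
E_j=\{x\in(0,1)^n: jx_1-\lfloor jx_1\rfloor<2^{-k-1}\}
\]
are regular uniformly in $j$. If $f_j(x)=\lfloor jx_1\rfloor/j$ on $E_j$, then $\Delta^{[k]}f_j$ is a multiple of $1/j$ that differs from $\Delta^{[k]}x_1$ by at most $1/(2j)$. Hence $|\Delta^{[k]}f_j|\le2\PP^{[k]}$ and $1\in\D^k(f_j)$. Yet the $f_j$ have no extensions that are bounded in $W^{k,p}(\R^n)$: a subsequence would converge in $W^{1,1}((0,1)^n)$ to a function that equals $x_1$ and has zero gradient. We will show that connectivity rules out such behavior when $p\ge n$, whereas for $p<n$ the same mechanism leads to the counterexample.

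Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:comb} contains the central step, a rigidity statement for functions whose differences asymptotically vanish along a sequence of sets. In Section \ref{sec:main} we prove Theorem \ref{thm:trace} and the positive part of Theorem \ref{thm:main}. Section \ref{sec:examples} contains the counterexample and the proof of Theorem \ref{thm:cusp}.

\section{Preliminaries}\label{sec:prelim}

We use the following facts from \cite[Proposition 4.6, Theorems 4.20 and 5.5]{K}, in which $C=C(n,k)$.
\begin{enumerate}[label=(K\arabic*)]
\item If $\Phi\in C^k(\R^n)$, then $|\Delta^{[k]}\Phi(\bx)|\le C\,\PP^{\langle k\rangle}(\bx)\max_{1\le j\le k}\|\nabla^j\Phi\|_\infty$ for every $k$-cube $\bx$.
\item Let $\Omega$ be open, $f,G\in L^1_{\rm loc}(\Omega)$ and $G\in\D^k(f)$. Then $f\in W^{k,1}_{\rm loc}(\Omega)$, $|\nabla^jf|\le CG$ a.e.\ for $j\in[k]$, and $CG\in\D^1(\partial^\alpha f)$ for $|\alpha|=k-1$.
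\item $\MM^{k,p}(E)$ is a Banach space.
\end{enumerate}

Let $\Pol_m$ be the space of polynomials of degree at most $m$, with $\Pol_{-1}=\{0\}$. For $f\in L^p(E)$, $y\in\R^n$ and $x\in E$, put
\[
e_k(y,r)=\inf_{P\in\Pol_{k-1}}r^{-n}\int_{E\cap B(y,r)}|f-P|,\qquad f_k^\sharp(x)=\sup_{r>0}r^{-k}e_k(x,r).
\]
We will often use the fact that $r^ne_k(y,r)$ is monotone with respect to inclusion of balls.

\begin{theorem}[Shvartsman {\cite[Theorem 1.2 and Remark 1.7]{Sh}}]\label{thm:Sh}
Let $E$ be regular and $p\in(1,\infty]$. A function $f\in L^p(E)$ belongs to $W^{k,p}(\R^n)|_E$ if and only if $f_k^\sharp\in L^p(E)$. The trace norm is comparable to $\|f\|_{L^p(E)}+\|f_k^\sharp\|_{L^p(E)}$, with constants depending only on $n,k,p,\theta$. The trace space admits a bounded linear extension operator.
\end{theorem}

We also need the Brudnyi--Ganzburg inequality (see \cite[Proposition 3.1]{Sh}). If $B$ is a ball, $Y\subseteq B$ and $|Y|\ge\delta|B|$, then
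\begin{equation}\label{eq:remez}
\sup_B|P|\le \frac{C(n,k,\delta)}{|B|}\int_Y|P|\qquad\text{for all }P\in\Pol_{k-1}.
\end{equation}

\begin{lemma}\label{lem:jets}
Let $l\in\N$ and let $g\ge0$ be measurable on $E$. Suppose that to each $x$ in a subset of full measure there corresponds $T_x\in\Pol_{l-1}$ with $T_x(x)=f(x)$, such that, for $x,y$ in this subset and $|\alpha|<l$,
\[
|\partial^\alpha T_x(x)|\le g(x),\qquad |\partial^\alpha(T_x-T_y)(x)|\le|x-y|^{l-|\alpha|}(g(x)+g(y)).
\]
If $g$ is finite a.e., then $C(n,l)\,g\in\D^l(f)$.
\end{lemma}

\begin{proof}
Fix an $l$-cube in that subset, with $g$ finite at its vertices. Whitney's extension theorem \cite[Chapter VI, Theorem 4]{St}, applied to the finite set of vertices, gives $\Phi$ with $\Phi(x_I)=f(x_I)$ and $\|\Phi\|_{C^{l-1,1}(\R^n)}\le C\max_Ig(x_I)$. Apply (K1) to mollifications of $\Phi$ and pass to the limit.
\end{proof}

Let $\M$ be the Hardy--Littlewood maximal operator and let $H\in W^{l,p}(\R^n)$. By Bojarski and Haj\l asz \cite{BH}, the Taylor polynomials of $H$ satisfy the second inequality of Lemma \ref{lem:jets} outside a null set, with $g=C\,\M|\nabla^lH|$. Consequently,
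\begin{equation}\label{eq:single}
C\sum_{j=0}^l\M|\nabla^jH|\in\D^l(H).
\end{equation}
This also holds for $l=0$, where $\PP^{\langle0\rangle}=1$. In particular, $W^{k,p}(\R^n)|_E\hookrightarrow\MM^{k,p}(E)$ for every measurable $E$ and $p>1$.

For $h=(h_1,\dots,h_m)\in(\R^n)^m$, write $|h|=\max_i|h_i|$, $h_I=\sum_{i\in I}h_i$ and
\[
\Delta_hf(x)=\sum_{I\subseteq[m]}(-1)^{m-\#I}f(x+h_I).
\]
We call $G$ an \emph{$m$-majorant} of $f$ on $E$ if
\begin{equation}\label{eq:major}
|\Delta_hf(x)|\le|h|^m\sum_{I\subseteq[m]}G(x+h_I)
\end{equation}
whenever $|h|\le1$ and all the points $x+h_I$ lie in a fixed subset of $E$ of full measure.

\begin{lemma}\label{lem:fold}
If $G\in\D^k(f)$, then $C(k)G$ is an $m$-majorant of $f$ for every $m\in[k]$.
\end{lemma}

\begin{proof}
We fold the cube as in \cite{K}. For $J\subseteq[k]$, put $y_J=x+h_{J\cap[m-1]}+\eps_Jh_m$, where $\eps_J\in\{0,1\}$ is the parity of $\#(J\setminus[m-1])$. Then $|\Delta^{[k]}f(\mathbf y)|=2^{k-m}|\Delta_hf(x)|$ and $\sum_JG(y_J)=2^{k-m}\sum_IG(x+h_I)$. Moreover, $\PP^S(\mathbf y)\le C|h|$ for all nonempty $S$, and $\PP^S(\mathbf y)=0$ if $\#S\ge2$ and $S$ meets $[m-1]$. So only partitions with at least $m$ blocks contribute, and $\PP^{\langle k\rangle}(\mathbf y)\le C|h|^m$.
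\end{proof}

\subsection{Conventions and Notation}
\begin{itemize}
\item Balls are open, $|A|$ is the Lebesgue measure of $A$, and $\#A$ is its cardinality.
\item Functions on $E$ are extended by zero inside integrals and maximal functions.
\item The positive constants $c$ and $C$ may change from line to line.
\end{itemize}

\section{Combinatorial Preparations}\label{sec:comb}

We start with a local form of Fr\'echet's functional equation. The proof uses a majority argument of the kind familiar from polynomial testing \cite{RS}.

\begin{lemma}\label{lem:frechet}
Let $k\ge0$, let $F\colon\R^n\to\R$ be Borel, and let $A\subseteq\R^n$ be measurable. If
\[
S=\{(x,h)\in A\times(\R^n)^k:\Delta_hF(x)=0\}
\]
has positive measure, then $F$ agrees with an element of $\Pol_{k-1}$ on a subset of $A$ of positive measure.
\end{lemma}

\begin{proof}
Let $(x_0,h^0)$ be a density point of $S$. Then $x_0$ is a density point of $A$. Say that a function $u$ has property $(\mathrm F_l)$ if
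\[
\sup_{t\in(\R^n)^l,\ |t|\le r}|\{x\in B(x_0,r):\Delta_tu(x)\ne0\}|=o(r^n)\qquad\text{as }r\to0.
\]
For $t,h\in(\R^n)^k$ and $J\subseteq[k]$, let $h^J$ be obtained from $h$ by replacing $h_i$ with $h_i-t_i$ for $i\in J$. The vertex $x+t_J+(h^J)_I$ equals $x+h_I+t_{J\setminus I}$. Hence the terms with $I\neq\emptyset$ cancel in the following sum, and
\[
\sum_{J\subseteq[k]}(-1)^{\#J}\Delta_{h^J}F(x+t_J)=\Delta_tF(x).
\]
So if $\Delta_tF(x)\ne0$, then for every $h$ one of the $2^k$ translates $(x+t_J,h^J)$ of $(x,h)$ lies outside $S$. Integrating over $|h-h^0|<r$ shows that $F$ has property $(\mathrm F_k)$.

We claim that if $u$ has $(\mathrm F_{l+1})$, then $u-P$ has $(\mathrm F_l)$ for some $P\in\Pol_l$. By $(\mathrm F_{l+1})$ at radius $4r$, the pairs $(x,x')\in B(x_0,2r)^2$ with $\Delta_tu(x)\ne\Delta_tu(x')$ have measure $o(r^{2n})$, uniformly over $t\in(\R^n)^l$ with $|t|\le r$. Thus, for small $r$, the function $\Delta_tu$ takes a single value $\psi_r(t)$ on $B(x_0,2r)$ outside a set of measure $o(r^n)$.

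The function $\psi_r$ is symmetric. Evaluating the identity $\Delta_{t_1+t_1'}v(x)=\Delta_{t_1}v(x)+\Delta_{t_1'}v(x+t_1)$, with $v=\Delta_{(t_2,\dots,t_l)}u$, at a non-exceptional $x\in B(x_0,r)$ shows that $\psi_r$ is additive in $t_1$ within its domain. Since translation is continuous in measure, $\psi_r(t)\to0$ as $t_1\to0$. Therefore $\psi_r$ is the restriction of a symmetric $l$-linear form (a constant if $l=0$). For $r/2\le r'\le r$, the functions $\psi_r$ and $\psi_{r'}$ agree on $\{|t|\le r'\}$, so this form $\psi$ does not depend on $r$. The polynomial $P(x)=\psi(x,\dots,x)/l!$ satisfies $\Delta_tP=\psi(t)$, which proves the claim.

After $k$ steps we obtain $P\in\Pol_{k-1}$ such that $F-P$ has $(\mathrm F_0)$. Then $x_0$ is a density point of both $A$ and $\{F=P\}$.
\end{proof}

We will apply this to limits of functions defined on oscillating sets, such as the sets $E_j$ from the introduction. A parallelepiped in the limit set need not be a limit of parallelepipeds in the approximating sets, so we keep track of the whole sequence.

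\begin{definition}
Let $(X_j)$ be a sequence of measurable subsets of a ball $B_0$. For $h\in(\R^n)^k$, put $X^h=\bigcap_{I\subseteq[k]}(X-h_I)$. A Borel function $F\colon\R^n\to\R$ has \emph{order $k$ along $(X_j)$} if, for every $\eps>0$,
\[
\lim_{j\to\infty}\ \sup_{h\in(\R^n)^k}|\{x\in X_j^h:|\Delta_hF(x)|>\eps\}|=0.
\]
A measurable set $A$ is \emph{visible} if $\liminf_j|A\cap X_j|>0$. A polynomial $P$ is a \emph{branch} of $F$ if $\{F=P\}$ is visible.
\end{definition}

These properties pass to subsequences. In the next proof, part (a) uses Gowers's count of cubes \cite{G}, and part (c) uses a variant of Bergelson's intersectivity argument \cite{B}.

\begin{proposition}\label{prop:rigid}
Let $k\ge0$ and let $F$ have order $k$ along $(X_j)$.
\begin{enumerate}[label=(\alph*)]
\item Every visible set has a subset of positive measure on which $F$ agrees with an element of $\Pol_{k-1}$. In particular, all branches belong to $\Pol_{k-1}$.
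\item If $k\ge1$, then any two branches differ by an element of $\Pol_{k-2}$.
\item There are only finitely many branches.
\item If $\one_{X_j}\to w$ weakly-$*$ in $L^\infty$, then $F$ equals one of its branches at almost every point of $\{w>0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $Y\subseteq B_0$, we have $\int|Y^{(h,v)}|\,dv=|Y^h|^2$. Repeated use of the Cauchy--Schwarz inequality therefore gives $\int_{(\R^n)^k}|Y^h|\,dh\ge c|Y|^{2^k}$. Let $A$ be visible, take $Y=A\cap X_j$, and let $j\to\infty$. We find that
\[
\{(x,h):x\in A\cap B_0,\ |h|\le\diam B_0,\ |\Delta_hF(x)|\le\eps\}
\]
has measure bounded below by a positive number independent of $\eps>0$. The same bound then holds for $\eps=0$, and Lemma \ref{lem:frechet} applies.

Before continuing, we make an observation. Let $k\ge1$, $v_j\to v$, and $X_j'=X_j\cap(X_j-v_j)$. Since $F(\cdot+v_j)\to F(\cdot+v)$ in measure on $B_0$, the function $\Delta_vF$ has order $k-1$ along $(X_j')$. Put $X_j(P)=X_j\cap\{F=P\}$. Continuity of translation, now applied to the indicator of $\{F=P'\}$, also shows that
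\begin{equation}\label{eq:branch}
\liminf_j|X_j(P)\cap(X_j(P')-v_j)|>0\ \Longrightarrow\ P'(\cdot+v)-P\text{ is a branch of $\Delta_vF$ along $(X_j')$.}
\end{equation}
We will find such $v_j$ in the ball $B_1=B_0-B_0$, using the identity $\int_{B_1}|Y\cap(Y'-v)|\,dv=|Y||Y'|$ for $Y,Y'\subseteq B_0$.

(b) If $P$ and $P'$ are branches, this identity provides $v_j\in B_1$ satisfying the hypothesis of \eqref{eq:branch}. Pass to a subsequence with $v_j\to v$. By (a), $P'(\cdot+v)-P\in\Pol_{k-2}$. Since $P'\in\Pol_{k-1}$, it follows that $P'-P\in\Pol_{k-2}$.

(c) We use induction on $k$. The case $k=0$ follows from (a). Let $k\ge1$ and suppose that $P_0,P_1,\dots$ are distinct branches. Choose $a>0$ with $|X_j(P_0)|\ge a$ for large $j$. For each $i$ and all sufficiently large $j$, the function
\[
v\mapsto|X_j(P_i)\cap(X_j(P_0)-v)|\,/\,|X_j(P_i)|
\]
takes values in $[0,1]$ and has integral at least $a$ over $B_1$. So the set $V_{i,j}\subseteq B_1$ on which it is at least $a/(2|B_1|)$ has measure at least $a/2$. For the remaining $j$, put $V_{i,j}=\emptyset$.

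Let $\nu_j$ be the image of Lebesgue measure on $B_1$ under the map $v\mapsto(\one_{V_{i,j}}(v))_{i\in\N}\in\{0,1\}^\N$. Along a subsequence, $\nu_j$ converges weakly to a finite measure $\nu$, and $\nu\{\omega:\omega_i=1\}\ge a/2$ for all $i$. By Fatou's lemma, the sequences with infinitely many ones form a set of positive $\nu$-measure. Fix such a sequence $\omega$ in the support of $\nu$.

Every cylinder containing $\omega$ has positive $\nu_j$-measure for large $j$. Hence we can choose $v_j\in B_1$ so that, for each $i$ with $\omega_i=1$, we have $v_j\in V_{i,j}$ for all large $j$. Pass to a subsequence with $v_j\to v$. By \eqref{eq:branch}, the function $\Delta_vF$ has infinitely many branches $P_0(\cdot+v)-P_i$. This contradicts the inductive hypothesis.

(d) Every subset of $\{w>0\}$ of positive measure is visible. If the part of $\{w>0\}$ on which $F$ equals no branch had positive measure, (a) would produce a new branch.
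\end{proof}

The last lemma of this section is needed only for $p\le n$. It is a multiscale clustering argument, of a type common in percolation theory.

\begin{lemma}\label{lem:detour}
Let $E$ satisfy (C1) and (C2) with $r_0\ge1$, and let $\rho>0$ be sufficiently small in terms of $L$. Let $T\subseteq\R^n$ satisfy $\#T\le\rho^{-\gamma}$. Then any $x,y\in E\cap B(0,1)$ at distance at least $\sqrt\rho$ from $T$ are joined by a $\rho$-chain in $E\cap B(0,L+1)$ that stays at distance at least $\rho$ from $T$.
\end{lemma}

\begin{proof}
Put $\rho_i=(8L^2)^i\rho$ and $T_0=T$. Given $T_i$, choose a maximal family of disjoint pairs of its points, each pair at distance at most $\rho_{i+1}/2=4L^2\rho_i$. Let $T_{i+1}$ consist of one point from each pair. Distinct unpaired points of $T_i$ are more than $4L^2\rho_i$ apart. Since $\#T_{i+1}\le\#T_i/2$, the set $T_{i_0}$ is empty for $i_0=\lfloor\gamma\log_2(1/\rho)\rfloor+1$. By the choice of $\gamma$, we have $\rho_{i_0}\le8L^2\rho^{3/4}\le\sqrt\rho$.

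For $i=i_0,\dots,0$, we construct a $\rho$-chain $\mathcal C_i$ in $E$ from $x$ to $y$ at distance at least $\rho_i$ from $T_i$. Condition (C1) gives $\mathcal C_{i_0}\subseteq B(0,L)$. Suppose that $\mathcal C_{i+1}$ is given. It stays at distance at least $4L^2\rho_i$ from the paired points of $T_i$.

Let $z\in T_i$ be unpaired. Each maximal run of $\mathcal C_{i+1}$ inside $B(z,L\rho_i)$ is preceded and followed by points of $B(z,2L\rho_i)\setminus B(z,L\rho_i)$. Using (C2), replace the run by a $\rho$-chain in $E\cap B(z,L^2\rho_i)\setminus B(z,\rho_i)$. The new points are at distance at least $\rho_i$ from all unpaired points. They lie within $2L^2\rho_i$ of $\mathcal C_{i+1}$, so the same holds for the paired points. Doing this for every unpaired $z$ gives $\mathcal C_i$. Finally, $\sum_{i<i_0}2L^2\rho_i\le\sqrt\rho<1$, so $\mathcal C_0\subseteq B(0,L+1)$.
\end{proof}

\section{The Main Results}\label{sec:main}

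\subsection{A local estimate}
We combine a compactness argument with an absorption argument, in the spirit of Simon's proof of the Schauder estimates \cite{Si}. For fixed $f$, $k$ and $q\in[1,\infty)$, let
\[
S_t(x,r)=\int_0^r\int_{B(x,r)}\bigl(\sigma^{-t}e_k(y,\sigma)\bigr)^q\,dy\,\frac{d\sigma}\sigma .
\]

\begin{proposition}\label{prop:key}
Let $k\ge2$, $\beta\in(0,1)$ and $t=k-2+\beta$. Let $E$ be regular. Assume either (C1) and $\beta q>n$, or (C1), (C2) and $\beta q>n-\gamma$. Put $R=L+5$ and $r_1=\min(r_0,1)/(2R)$. Then for every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{eq:key}
e_k(x,r)^q\le\eta\,r^{tq-n}S_t(x,Rr)+C_\eta\, r^{kq-n}\int_{B(x,Rr)}G^q
\end{equation}
whenever $f\in L^p(E)$, $G$ is a $k$-majorant of $f$, $x\in\R^n$ and $r\le r_1$.
\end{proposition}

\begin{proof}
Suppose that, for some $\eta$, the estimate fails with $C_\eta=j$ for each $j\in\N$. Translate and dilate the offending balls to $B(0,1)$ and normalize the functions. We obtain sets $E_j$ and functions $f_j,G_j$ such that, writing $e^j$ and $S^j_t$ for the corresponding quantities,
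\begin{equation}\label{eq:contra}
e^j(0,1)=1,\qquad S_t^j(0,R)\le1/\eta,\qquad\|G_j\|_{L^q(B(0,R))}\to0.
\end{equation}
The sets $E_j$ satisfy the density and connectivity assumptions, with the same $\theta$ and $L$, for radii up to $2R$. Inequality \eqref{eq:major} holds for $f_j,G_j$ with $m=k$ and $|h|\le2R$.

The bound on $S_t^j$ implies $e^j(0,L+3)\le C$. After subtracting elements of $\Pol_{k-1}$, we may therefore assume that $\|f_j\|_{L^1(E_j\cap B(0,L+3))}\le C$. Put $B_0=B(0,L+2)$ and $X_j=E_j\cap B_0$. We may also assume that $\one_{X_j}\to w$ weakly-$*$. Let $d\mu=w\,dx$.

\emph{Step 1: the limit function.} For $\rho=2^{-m}\le1/4$, take the cubes $Q$ that meet $B_0$ in a grid of cubes of diameter $\rho$, and denote their centers by $z_Q$. If $Q$ meets $E_j$, let $P_{j,Q}\in\Pol_{k-1}$ be a best approximation of $f_j$ in $L^1(E_j\cap B(z_Q,2\rho))$. Otherwise let $P_{j,Q}=0$. By H\"older's inequality and \eqref{eq:contra},
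\[
\sum_Q\int_{E_j\cap Q}|f_j-P_{j,Q}|\le C\int_{3\rho}^{4\rho}\int_{B(0,R)}e^j(y,\sigma)\,dy\,\frac{d\sigma}{\sigma}\le C\rho^t.
\]
By regularity and \eqref{eq:remez}, the sequence $(P_{j,Q})_j$ is bounded for each $Q$. A diagonal argument gives limits $P_Q$ for all $m$ and $Q$. The bounded functions $F_m=\sum_QP_Q\one_Q$ satisfy
\[
\limsup_j\|f_j-F_m\|_{L^1(X_j)}\le C2^{-mt}.
\]
Hence $(F_m)$ is a Cauchy sequence in $L^1(\mu)$. Let $F\colon\R^n\to\R$ be a Borel representative of its limit. Test the weak convergence against $\min(1,|F_m-F|)$ and against $|F_m-P|\one_{B(0,1)}$, and let $m\to\infty$. This gives
\begin{gather}
|\{x\in X_j:|f_j-F|>\eps\}|\to0\qquad\text{for all }\eps>0,\label{eq:measure}\\
1=\lim_j e^j(0,1)\le\int_{B(0,1)}|F-P|\,d\mu\qquad\text{for all }P\in\Pol_{k-1}.\label{eq:nonpoly}
\end{gather}

By \eqref{eq:major}, we have $\sup_h\int_{X_j^h}|\Delta_hf_j|\le C\|G_j\|_{L^1(B_0)}\to0$. Together with \eqref{eq:measure}, this shows that $F$ has order $k$ along $(X_j)$. By Proposition \ref{prop:rigid}, the set $\{w>0\}$ splits, up to a null set, into sets $A_1,\dots,A_N$ with $F=P_a$ on $A_a$. The polynomials $P_a\in\Pol_{k-1}$ are distinct, and their differences belong to $\Pol_{k-2}$. By \eqref{eq:nonpoly}, at least two of these sets, say $A_1$ and $A_2$, meet $B(0,1)$ in positive $\mu$-measure.

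\emph{Step 2: the branches meet in few places.} Fix a small $\rho>0$. The constants below do not depend on $\rho$. Define the \emph{color} of a point $y$ as the least $a$ that maximizes $\mu(A_a\cap B(y,\rho))$, and let
\[
Z=\{y\in B(0,L+1):\mu(B(y,\rho))\ge\theta\rho^n/2\}.
\]
The functions $y\mapsto|X_j\cap B(y,\rho)|$ are equicontinuous, so they converge uniformly to $\mu(B(y,\rho))$. Hence $E_j\cap B(0,L+1)\subseteq Z$ for large $j$.

Call $y\in Z$ \emph{bad} if some $y'\in Z$ with $|y-y'|\le\rho$ has a different color. If the two colors are $a$ and $b$, then both $A_a$ and $A_b$ meet $B(y,2\rho)$ in $\mu$-measure at least $\theta\rho^n/(2N)$. By \eqref{eq:measure}, for each $\eps>0$ and large $j$, the set $\{x\in X_j\cap B(y,2\rho):|f_j-P_a|\le\eps\}$ has measure at least $\theta\rho^n/(3N)$, and likewise for $b$. Let $P$ be a best approximation of $f_j$ on $E_j\cap B(y,2\rho)$. Applying \eqref{eq:remez} to $P-P_a$ and $P-P_b$ on these two sets, we obtain
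\[
\liminf_je^j(y,2\rho)\ge c\sup_{B(y,2\rho)}|P_a-P_b|\ge c\rho^{k-2}.
\]
The last inequality holds because some derivative of $P_a-P_b$ of order at most $k-2$ is a nonzero constant.

Let $T$ be a maximal $\rho$-separated set of bad points. Every bad point is at distance less than $\rho$ from $T$. Restricting the integral $S^j_t(0,R)$ to the disjoint sets $B(y,\rho/2)\times(3\rho,4\rho)$, $y\in T$, gives $1/\eta\ge c\,\#T\,\rho^{n+(k-2-t)q}$. In other words,
\[
\#T\le C\rho^{\beta q-n}.
\]
For small $\rho$, it follows that $T=\emptyset$ under the first assumption of the proposition, and that $\#T\le\rho^{-\gamma}$ under the second.

\emph{Step 3: conclusion.} By the Lebesgue differentiation theorem, $\mu$-almost every point of $A_a$ has color $a$ for all small $\rho$. The $\sqrt\rho$-neighborhood of $T$ has measure at most $C\rho^{n/2-\gamma}$, which tends to $0$. So we can fix $\rho$ such that, for $a=1,2$, the points of $B(0,1)$ of color $a$ outside this neighborhood form a set of positive $\mu$-measure. Both sets meet $E_j$ when $j$ is large.

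By (C1) or Lemma \ref{lem:detour}, respectively, there is then a $\rho$-chain in $E_j\cap B(0,L+1)\subseteq Z$ that joins a point of color $1$ to a point of color $2$ and contains no bad point. The color cannot change along such a chain, so we have a contradiction.
\end{proof}

\subsection{The trace theorem}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Let $f\in\MM^{k,p}(E)$ and $G\in\D^k(f)\cap L^p(E)$. By Lemma \ref{lem:fold}, after multiplying $G$ by a constant we may assume that it is an $m$-majorant for all $m\in[k]$. In view of \eqref{eq:single} and Theorem \ref{thm:Sh}, it suffices to prove that
\begin{equation}\label{eq:goal}
\|f_k^\sharp\|_p\le C(\|f\|_p+\|G\|_p).
\end{equation}
Radii bounded away from zero contribute at most $C\,\M f$ to $f_k^\sharp$, so only small radii need attention.

\emph{Cases (i) and (ii).} Here we use only the majorant property, and argue by induction on $k$. For $k=1$, averaging \eqref{eq:major} gives $e_1(x,r)\le Cr\,\M G(x)$ for $r\le1/2$, and \eqref{eq:goal} follows.

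Let $k\ge2$. Choose $q\in[1,p)$ and $\beta\in(0,1)$ for which Proposition \ref{prop:key} applies, and fix $s\in(t,k-1)$. Write \eqref{eq:key} at $(y,\rho)$, multiply it by $\rho^{-sq}$, and integrate over $y\in B(x,r)$ and $\rho\in(0,r)$ with respect to $dy\,d\rho/\rho$. Since
\[
\int_{\sigma/R}^\infty\rho^{-(s-t)q-n}|B(0,R\rho)|\,\frac{d\rho}\rho=C\sigma^{-(s-t)q},
\]
Fubini's theorem gives, for $r\le r_1$ and $R'=R+1$,
\[
S_s(x,r)\le C\eta\,S_s(x,R'r)+CC_\eta\,r^{(k-s)q}\int_{B(x,R'r)}G^q,
\]
with $C$ independent of $\eta$. Put $\Theta(r)=r^{-n-(k-s)q}S_s(x,r)$. Fixing $\eta$ small enough, we obtain
\begin{equation}\label{eq:iter}
\Theta(r)\le\tfrac12\Theta(R'r)+C\,\M(G^q)(x)\qquad\text{for }r\le r_1.
\end{equation}

We next bound $\Theta$ on $[r_1,R'r_1]\subseteq(0,1]$. If $\sigma\le1$ and $B(y,\sigma)$ meets $E$, then $|E\cap B(y,2\sigma)|\ge\theta\sigma^n$, and $B(y,\sigma)\subseteq B(z,3\sigma)$ for every $z\in B(y,2\sigma)$. Hence, for all $y$,
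\[
e_k(y,\sigma)^q\le e_{k-1}(y,\sigma)^q\le C\sigma^{(k-1)q-n}\int_{B(y,2\sigma)}(f_{k-1}^\sharp)^q .
\]
As $s<k-1$, it follows that $\Theta(r)\le C\,\M((f_{k-1}^\sharp)^q)(x)$ on that interval. Now iterate \eqref{eq:iter} and use $(r^{-k}e_k(x,r/4))^q\le C\Theta(r)$. This gives
\[
f_k^\sharp\le C\,\M f+C\bigl[\M\bigl(G^q+(f_{k-1}^\sharp)^q\bigr)\bigr]^{1/q}.
\]
Since $q<p$, the maximal theorem and the inductive hypothesis yield \eqref{eq:goal}.

\emph{Case (iii).} Let $x\in E$ and $r\le(1+1/\kappa)^{-k}$. Put $d_0=r$. For $i=1,\dots,k$ in turn, choose a ball $B_i=B(x+h_i,d_{i-1})\subseteq E\cap B(x,d_{i-1}/\kappa)$ and put $d_i=d_{i-1}+|h_i|$. Then $d_i\le(1+1/\kappa)^ir$. Moreover, $y+h_I\in B_{\max I}$ for all $y\in B(x,r)$ and all nonempty $I\subseteq[k]$.

By (K2) and the Poincar\'e inequality, there are $P_i\in\Pol_{k-1}$ with $\int_{B_i}|f-P_i|\le Cr^k\int_{B_i}G$. Let $P(y)=-\sum_{I\ne\emptyset}(-1)^{\#I}P_{\max I}(y+h_I)$. For $y\in E\cap B(x,r)$ we have
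\[
|f(y)-P(y)|\le|\Delta_hf(y)|+\sum_{I\ne\emptyset}|(f-P_{\max I})(y+h_I)|.
\]
Integrating and using \eqref{eq:major}, we get $e_k(x,r)\le Cr^k\,\M G(x)$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Characterization of extension domains}
For $p\ge n$, the multipoint characterization itself forces the connectivity that we need. Analogous properties of first-order extension domains are classical \cite{GM,Ko}.

\begin{lemma}\label{lem:conn}
Let $p\in(1,\infty]$ with $p\ge n$, and let $\Omega$ be a regular open set with $W^{k,p}(\Omega)=\MM^{k,p}(\Omega)$. Then $\Omega$ satisfies (C1). If $p=n$, it also satisfies (C2).
\end{lemma}

\begin{proof}
By \eqref{eq:sandwich}, (K3) and the open mapping theorem, the two norms are equivalent. Let $L\ge9$ and $r_0=L^{-2}$. Suppose that (C1) fails, or that $p=n$ and (C2) fails, for some $z,r,\tau$ and points $x,y$. We may assume that $z=0$. Let $V$ be $B(0,Lr)$ in the first case and $B(0,Lr)\setminus B(0,r/L)$ in the second. Let $\chi$ be the indicator of the set of points joined to $x$ by a $\tau$-chain in $\Omega\cap V$. It is locally constant on $\Omega\cap V$, with $\chi(x)=1$ and $\chi(y)=0$.

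Fix a smooth $\zeta$ that equals $1$ on $[-1/2,1/2]$ and $0$ on $[3/4,\infty)$. In the first case let $\zeta=1$ on $(-\infty,0]$, and in the second let $\zeta=0$ on $(-\infty,-3/4]$. The function
\[
f(u)=\chi(u)\,u_1^{k-1}\,\zeta\Bigl(\frac{\log(|u|/r)}{\log L}\Bigr)
\]
is smooth on $\Omega$ and vanishes outside $B(0,Lr)$. We have $|\nabla^jf|\le C$ for $j<k$, and $|\nabla^kf(u)|\le C/(|u|\log L)$. Moreover, $\nabla^kf$ vanishes on $B(0,r)$ in the first case and on $B(0,r/L)$ in the second. In both cases,
\[
\|f\|_{W^{k,p}(\Omega)}\le C\eps_L\,r^{n/p-1},\qquad\text{where }\eps_L=(\log L)^{1/p-1}+L^{-1}.
\]
On $\Omega'=\Omega\cap(B(x,r/2)\cup B(y,r/2))$ we have $\partial_1^{k-1}f=(k-1)!\,\chi$. By (K2), there is therefore $g\in\D^1(\chi|_{\Omega'})$ with $\|g\|_p\le C\eps_Lr^{n/p-1}$.

We claim that there are $\sigma\le r/2$ and sets $Y_0,Y_1\subseteq\Omega'$ with $\chi=i$ on $Y_i$, $|Y_i|\ge\theta\sigma^n/2$, and $\diam(Y_0\cup Y_1)\le10\sigma$. If the mean of $\chi$ over $\Omega\cap B(x,\sigma)$ or over $\Omega\cap B(y,\sigma)$ equals $1/2$ for some $\sigma\le r/2$, take both sets in that ball. Otherwise, by continuity, the first mean always exceeds $1/2$ and the second is always below $1/2$. Then take $\sigma=r/2$ and one set in each ball.

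The inequality $1\le10\sigma(g(u)+g(v))$ on $Y_0\times Y_1$ forces $g\ge1/(20\sigma)$ a.e.\ on one of the two sets. Hence $\|g\|_p\ge c\sigma^{n/p-1}\ge cr^{n/p-1}$. Since $\eps_L\to0$, this is impossible for large $L$.
\end{proof}

\begin{proof}[Proof of the positive part of Theorem \ref{thm:main}]
If (a) holds, then $\Omega$ is regular by \cite{HKT}, and the spaces coincide by \eqref{eq:sandwich}. If (b) holds, then Theorem \ref{thm:trace} applies to $\Omega$: directly if $\Omega$ is plump, and through Lemma \ref{lem:conn} if $p\ge n$. It provides a bounded linear extension operator on $\MM^{k,p}(\Omega)=W^{k,p}(\Omega)$, and the norms of these spaces are equivalent by the open mapping theorem.
\end{proof}

\begin{remark}
The proof that (b) implies (a) works for all open sets, connected or not, and also for $p=\infty$.
\end{remark}

\section{The Characterization on Non-Extension Domains}\label{sec:examples}

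\subsection{The counterexample for $p<n$}
Fix $n\ge5$, $k\ge2$ and $p\in(1,n)$. Put $m=\lfloor p\rfloor+1$, so that $2\le m\le n$ and $p<m<2p$. We will fill two wedges that touch along a set of codimension $m$ with periodic scaffolds. The scaffolds are shifted against each other, so that no parallelogram detects a jump between them.

Let $\Sigma=\{0\}^m\times[-1,1]^{n-m}$, $d(x)=\dist(x,\Sigma)$ and $K=\{x:x_1>|(x_2,\dots,x_n)|\}$. Put
\[
W_\pm=\Sigma\pm K,\qquad Q=(-2n,2n)^n,\qquad X=2Q\setminus\overline Q,\qquad D_\pm=X\cup(2Q\cap W_\pm).
\]
Since $\Sigma+(n,0,\dots,0)\subseteq K$, the set $Q\setminus\overline{W_\pm}$ is star-shaped with respect to a small ball about $(\mp n,0,\dots,0)$. It is therefore a Lipschitz domain. So is $D_\pm$, which is the complement of its closure in $2Q$.

Let $N$ be a large integer. In this subsection all constants are independent of $N$. Define the scaffolds
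\[
Y_\pm=\{x:\dist(Nx_i,\Z\pm\tfrac13)\le\tfrac1{24}\text{ for at least $n-1$ indices }i\}.
\]
Let $\mathcal G_\pm$ be the family of closed cubes of the grid $N^{-1}\Z^n$ that meet $D_\pm$. The \emph{cell} of $R\in\mathcal G_\pm$ is the cross $R\cap Y_\pm$ if $R\subseteq\overline Q$, and is $R$ itself otherwise. Let $U_\pm$ be the interior of the union of these cells, and put
\[
U=U_+\cup U_-,\qquad A_\pm=U_\pm\cap Q,\qquad\chi=\one_{A_+}.
\]
Up to a null set, $U$ is the disjoint union of $X$, $A_+$ and $A_-$. For every cube $\bx$ in $A_+\cup A_-$,
\begin{equation}\label{eq:arith}
\#S\in\{1,2\}\ \text{ and }\ \Delta_A^S\chi(\bx)\ne0\quad\Longrightarrow\quad\PP^S(\bx)\ge\frac1{6N}.
\end{equation}
Indeed, at most four points are involved, and each has at most one exceptional index. As $n\ge5$, some index is exceptional for none of them. The corresponding coordinate of $N\Delta_A^S\,\mathrm{id}(\bx)$ is within $1/6$ of $\Z+\frac23\Delta_A^S\chi(\bx)$, and $\Delta_A^S\chi(\bx)\in\{\pm1,\pm2\}$. This is the only use of the assumption $n\ge5$.

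For $x\in A_\pm$ we have $\pm x_1\ge0$ and $d(x)\le\sqrt2|x_1|+C/N$. Together with \eqref{eq:arith}, this gives
\begin{equation}\label{eq:sep}
d(x)+d(y)\le C|x-y|\qquad\text{for }x\in A_+,\ y\in A_-.
\end{equation}
We fix $\eta\in C_c^\infty((-2,2)^n)$ with $\eta=1$ on $\{d\le1/2\}$.

\begin{lemma}\label{lem:decomp}
The set $U$ is a domain, and it is regular uniformly in $N$. Every $f\in W^{k,p}(U)$ can be written as $f=F+\chi H$ a.e.\ on $U$, where $F\in W^{k,p}(2Q)$, $H\in W^{k,p}(\R^n)$ is supported in $[-2,2]^n$, and
\[
\|\nabla^kF\|_{L^p(2Q)}+\|H\|_{W^{k,p}(\R^n)}\le C\|\nabla^kf\|_{L^p(U)}.
\]
\end{lemma}

\begin{proof}
Call two cubes of $\mathcal G_\pm$ neighbors if they share a facet. The interior of one cell, or of the union of two neighboring cells, is a Lipschitz domain. Up to similarity, only finitely many such domains occur. As $D_\pm$ is connected, so is $U_\pm$, and hence so is $U$. Each cell is regular at its own scale and fills a fixed share of its cube, and $D_\pm$ is regular. Thus $U_\pm$ and $U$ are uniformly regular.

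We claim that, for $u\in W^{1,1}(U_\pm)$, $x\in U_\pm$ and $r>0$,
\begin{equation}\label{eq:PI}
\inf_{a\in\R}\int_{U_\pm\cap B(x,r)}|u-a|\le Cr\int_{U_\pm\cap B(x,Cr)}|\nabla u|.
\end{equation}
This inequality is standard on each bounded Lipschitz domain, also for $BV$ functions, and it is invariant under similarities. If $r\le1/(10N)$, then $U_\pm\cap B(x,r)$ lies in $X$, in one cell, or in two neighboring cells. So \eqref{eq:PI} holds in this case.

For larger $r$, let $\bar u$ be equal, on each $R\in\mathcal G_\pm$, to the mean $u_R$ of $u$ over the cell of $R$. The integral of $|u-u_R|$ over that cell is at most $CN^{-1}$ times the integral of $|\nabla u|$ over it. For neighbors $R,R'$, the number $N^{1-n}|u_R-u_{R'}|$ is at most $C$ times the integral of $|\nabla u|$ over their two cells. The $BV$ inequality on $D_\pm$ thus gives, for any fixed $C_1$, a number $a$ with
\[
\int_{D_\pm\cap B(x,C_1r)}|\bar u-a|\le Cr\int_{U_\pm\cap B(x,Cr)}|\nabla u|.
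\]
By the cone property of $D_\pm$, every cube of $\mathcal G_\pm$ is joined by a bounded number of successive neighbors to a cube contained in $D_\pm$. Summing the neighbor estimates along these paths proves \eqref{eq:PI}.

Applying \eqref{eq:PI} successively to the derivatives of order $k-1,\dots,0$, we obtain
\[
\inf_{P\in\Pol_{k-1}}\int_{U_\pm\cap B(x,r)}|f-P|\le Cr^k\int_{U_\pm\cap B(x,Cr)}|\nabla^kf|.
\]
For $r=\diam 2Q$, this gives one polynomial for each sign, and both approximate $f$ on $X$. After subtracting one of them, which we absorb into $F$, we may assume that $\|f\|_{L^1(U)}\le C\|\nabla^kf\|_{L^p(U)}$.

The same estimate gives $f_k^\sharp\le C\,\M|\nabla^kf|$ for the set $U_\pm$. By Theorem \ref{thm:Sh}, $f|_{U_\pm}$ has an extension $F_\pm$ with
\[
\|F_\pm\|_{W^{k,p}(\R^n)}\le C\|f\|_{L^p(U_\pm)}+C\|\nabla^kf\|_{L^p(U)}.
\]
By the H\"older and Sobolev inequalities, $\|f\|_{L^p(U_\pm)}\le\eps\|F_\pm\|_{W^{k,p}}+C_\eps\|f\|_{L^1(U)}$. Hence $\|F_\pm\|_{W^{k,p}}\le C\|\nabla^kf\|_{L^p(U)}$.

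The function $H_0=F_+-F_-$ vanishes on $X$, and $f=F_-+\chi H_0$. Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1/4,\infty)$. For large $N$, we have $\chi(x)=\zeta(x_1)$ on $(A_+\cup A_-)\cap\{d\ge1/2\}$. So we can take $H=\eta H_0$ and $F=F_-+\zeta(x_1)(1-\eta)H_0$.
\end{proof}

We will shrink $U$ to a very small size. This increases the relative weight of the partitions with few blocks in $\PP^{\langle k\rangle}$. To account for it, given an $l$-cube $\bx$, a set $T\subseteq[l]$ and $\Lambda\ge1$, put
\[
\Gamma_\Lambda(T)=\sum_\pi\prod_{S\in\pi}\Lambda^{\#S-1}\PP^S(\bx),\qquad\Gamma_\Lambda(\emptyset)=1,
\]
where $\pi$ runs over the partitions of $T$. For $l=k$ and $\lambda\le1$, we have $\PP^{\langle k\rangle}(\lambda\bx)=\lambda^k\Gamma_{1/\lambda}([k])$. The number $\Gamma_\Lambda(T)$ dominates the corresponding quantity of each face $(x_{A\cup I})_{I\subseteq T}$. Moreover,
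\begin{equation}\label{eq:super}
\Gamma_1(T)\le\Gamma_\Lambda(T),\qquad\Gamma_\Lambda(T)\Gamma_\Lambda(T')\le\Gamma_\Lambda(T\cup T')\quad\text{if }T\cap T'=\emptyset.
\end{equation}
By the triangle inequality, $\PP^{S}\le\PP^{S\setminus\{j\}}$ if $S\setminus\{j\}\ne\emptyset$. Deleting $j$ from each partition therefore gives
\begin{equation}\label{eq:delete}
\Gamma_1(T)\le l\,\Gamma_1(T\setminus\{j\})\qquad\text{if }\PP^{\{j\}}(\bx)\le1.
\end{equation}

\begin{lemma}\label{lem:jump}
Let $H\in W^{k,p}(\R^n)$ be supported in $[-2,2]^n$, and let $\Lambda\ge(6N)^k$. There is $G$ with $\|G\|_p\le C\|H\|_{W^{k,p}}$, where $C$ does not depend on $\Lambda$, such that
\[
|\Delta^{[k]}(\chi H)(\bx)|\le\Gamma_\Lambda([k])\sum_IG(x_I)
\]
for all $k$-cubes in a subset of $(\R^n\setminus Q)\cup A_+\cup A_-$ of full measure.
\end{lemma}

\begin{proof}
Put $g_l=\sum_{j=0}^l\M|\nabla^jH|$ and $G_0=g_k+g_{k-1}/d$. By Kinnunen's theorem \cite{Ki}, $\M$ is bounded on $W^{1,p}(\R^n)$, so $\|g_{k-1}\|_{W^{1,p}}\le C\|H\|_{W^{k,p}}$. Since $p<m$ and $d(x)\ge|(x_1,\dots,x_m)|$, Hardy's inequality in the first $m$ variables gives $\|G_0\|_p\le C\|H\|_{W^{k,p}}$. We show by induction on $l=0,\dots,k$ that, for $l$-cubes,
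\begin{equation}\label{eq:ind}
|\Delta^{[l]}(\chi H)(\bx)|\le C\,\Gamma_\Lambda([l])\sum_IG_0(x_I).
\end{equation}
The case $l=0$ is clear. If $\PP^{\{i\}}(\bx)>1/k$ for some $i$, then $\Gamma_\Lambda([l]\setminus\{i\})\le k\Gamma_\Lambda([l])$ by \eqref{eq:super}. In this case \eqref{eq:ind} follows from the inductive hypothesis for the two faces with directions $[l]\setminus\{i\}$.

Otherwise the cube has diameter at most $1$. We may assume that it meets $[-2,2]^n$, so that it lies in $A_+\cup A_-$. The discrete Leibniz rule and \eqref{eq:single} give
\[
\Delta^{[l]}(\chi H)=\sum_{S\subseteq[l]}\Delta^S\chi\cdot\Delta_S^{[l]\setminus S}H,\qquad
|\Delta_S^{[l]\setminus S}H|\le C\,\Gamma_1([l]\setminus S)\sum_Ig_{l-\#S}(x_I).
\]
The term with $S=\emptyset$ satisfies the required bound. Consider a nonempty $S$ with $\Delta^S\chi\ne0$.

\emph{Case I: $\#S\ge2$.} For every nonempty $S'\subseteq S$, some $\Delta_A^{S'}\chi$ is nonzero. Split $S$ into one pair and singletons. By \eqref{eq:arith}, $\Gamma_\Lambda(S)\ge\Lambda(6N)^{-k}\ge1$. Hence $\Gamma_1([l]\setminus S)\le\Gamma_\Lambda([l])$.

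\emph{Case II: $S=\{i\}$, and $\Delta_A^{\{i\}}\chi$ depends on $A$.} Then some $\Delta_A^{\{i,j\}}\chi$ is nonzero, so $\Gamma_\Lambda(\{i,j\})\ge1$ by \eqref{eq:arith}. By \eqref{eq:delete} and \eqref{eq:super}, $\Gamma_1([l]\setminus\{i\})\le l\,\Gamma_1([l]\setminus\{i,j\})\le l\,\Gamma_\Lambda([l])$.

\emph{Case III: $S=\{i\}$, and $\Delta_A^{\{i\}}\chi$ does not depend on $A$.} Then every edge in direction $i$ joins $A_+$ to $A_-$. By \eqref{eq:sep}, $d(x_I)\le C\,\PP^{\{i\}}(\bx)$ for all $I$. Hence $\Gamma_1([l]\setminus\{i\})\,g_{l-1}(x_I)\le C\,\Gamma_\Lambda([l])\,g_{k-1}(x_I)/d(x_I)$.

In each case the term is bounded by the right-hand side of \eqref{eq:ind}.
\end{proof}

\begin{proof}[Proof of the negative part of Theorem \ref{thm:main}]
Write $U^N$ and $\chi_N$ to display the dependence on $N$, and let $\Omega_0=(0,1)^n$. For all large $N$, choose maps $\varphi_N(x)=a_N+\lambda_Nx$ with $0<\lambda_N\le(6N)^{-k}$, such that the cubes $\varphi_N(\overline{2Q})$ are disjoint, lie in $\Omega_0$, and accumulate only at the origin. Then
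\[
\Omega=\Bigl(\Omega_0\setminus\bigcup_N\varphi_N(2Q)\Bigr)\cup\bigcup_N\varphi_N(U^N)
\]
is a bounded domain.

\emph{$\Omega$ is regular.} Let $x\in\Omega$ and $r\le1$. Suppose that $B(x,r/2)$ meets some $\varphi_N(Q)$ with $\diam\varphi_N(2Q)\ge r/2$. Then it contains a point of $\varphi_N(U^N)$, and the uniform regularity of $U^N$ gives the required bound. Otherwise, for every $\varphi_N(Q)$ that meets $B(x,r/2)$, the shell $\varphi_N(X)$ lies in $\Omega\cap B(x,r)$. Since $|X|\ge|Q|$, we get $2|\Omega\cap B(x,r)|\ge|\Omega_0\cap B(x,r/2)|\ge cr^n$.

\emph{The spaces coincide.} Let $f\in W^{k,p}(\Omega)$, and write $f\circ\varphi_N=F_N+\chi_NH_N$ as in Lemma \ref{lem:decomp}. Define $F=F_N\circ\varphi_N^{-1}$ on $\varphi_N(2Q)$, and $F=f$ elsewhere in $\Omega_0$. As $F=f$ on the shells, we have $F\in W^{k,p}_{\rm loc}(\Omega_0)$. By scaling and summing, $\nabla^kF\in L^p(\Omega_0)$. So $F$ belongs to $W^{k,p}(\Omega_0)$ and extends to $\R^n$. In particular, $F|_\Omega\in\MM^{k,p}(\Omega)$.

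We have $f-F=\sum_Nu_N$, where the functions $u_N=(\chi_NH_N)\circ\varphi_N^{-1}$ have disjoint supports. Lemma \ref{lem:jump} with $\Lambda=1/\lambda_N$ gives, after scaling, $G_N\in\D^k(u_N)$ on $\Omega$ with
\[
\|G_N\|_p\le C\lambda_N^{n/p-k}\|H_N\|_{W^{k,p}}\le C\|\nabla^kf\|_{L^p(\varphi_N(U^N))}.
\]
A $k$-cube meets at most $2^k$ of the supports, so $2^k\sup_NG_N\in\D^k(f-F)$. This function belongs to $L^p$, because $\sum_N\|G_N\|_p^p<\infty$. Thus $f\in\MM^{k,p}(\Omega)$, and (b) follows from \eqref{eq:sandwich}.

\emph{There is no bounded extension operator.} The functions $(\chi_N\eta)\circ\varphi_N^{-1}$ are smooth on $\Omega$, and their $W^{k,p}(\Omega)$ norms are at most $C\lambda_N^{n/p-k}$. If (a) held, extending and rescaling them would give $\Phi_N\in W^{k,p}(2Q)$ with $\Phi_N=\chi_N\eta$ on $U^N$ and $\|\nabla^k\Phi_N\|_p\le C$. These functions vanish on $X$, so they are bounded in $W^{k,p}(2Q)$. A subsequence converges in $L^1$ to some $\Phi\in W^{2,p}(2Q)$.

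As $N\to\infty$, the indicators of $A_\pm$ converge weakly-$*$ to a positive multiple of $\one_{Q\cap W_\pm}$. Hence $\Phi=\eta$ a.e.\ on $Q\cap W_+$ and $\Phi=0$ a.e.\ on $Q\cap W_-$. For almost every $y\in[-1,1]^{n-m}$, the slice $\Phi(\cdot,y)$ is a $W^{2,p}$ function of $m$ variables (if $m=n$, take $\Phi$ itself). It has a continuous representative, since $2p>m$. But near the origin it equals $1$ on one open cone with vertex $0$, and $0$ on the opposite cone. This is a contradiction.
\end{proof}

\subsection{Outward cusps}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
By \eqref{eq:sandwich}, (K3) and the Meyers--Serrin theorem, it suffices to bound the $\MM^{k,p}$ norm of a smooth $f\in W^{k,p}(\Omega_\psi)$ by its Sobolev norm. Let $T_x\in\Pol_{k-1}$ be the Taylor polynomial of $f$ at $x$, and put $u=|\nabla^kf|\one_{\Omega_\psi}$. Let $\M_iv$ be the sum of $|v|$ and the one-dimensional maximal function of $v$ in the $i$th variable.

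Fix distinct $x,y\in\Omega_\psi$, and put $r=|x-y|$ and $a=\max(x_1,y_1)$. Choose a point $z$ with independent coordinates, where $z_1$ is uniform in $[a,a+r]$ and $z_i$ is uniform between $x_i$ and $y_i$ for $i\ge2$. Join each of $x$ and $y$ to $z$ by changing the coordinates one at a time, in the order $1,\dots,n$. Since $\psi$ is nondecreasing, the resulting path $\ell$ from $x$ to $y$ lies in $\Omega_\psi$. Its length is at most $Cr$.

The derivative of $v\mapsto T_v(\xi)$ in a direction $e$ equals $\nabla^kf(v)[e,\xi-v,\dots,\xi-v]/(k-1)!$. Integrating along $\ell$, we get
\[
|\partial^\alpha(T_x-T_y)(x)|\le Cr^{k-1-|\alpha|}\int_\ell u\,ds\qquad\text{for }|\alpha|<k.
\]
The integral over the $i$th segment on the way from $x$ to $z$ is at most $Cr\,\M_iu(z_1,\dots,z_{i-1},x_i,\dots,x_n)$. Averaging successively over $z_{i-1},\dots,z_1$ bounds its mean by $Cr\,\M_1\cdots\M_nu(x)$. The same applies to $y$. So Lemma \ref{lem:jets} applies with
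\[
g=C\Bigl(\M_1\cdots\M_nu+\sum_{j<k}|\nabla^jf|\Bigr),
\]
and $\|g\|_p\le C\|f\|_{W^{k,p}(\Omega_\psi)}$ by the one-dimensional maximal theorem.
\end{proof}

For $\psi(t)=t^2$, for instance, the domain $\Omega_\psi$ is not regular. By \cite{HKT}, it is then not a $W^{k,p}$-extension domain for any $k\in\N$ and $p\in(1,\infty)$.

\end{document}
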